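\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Assumption}[theorem]{Assumption}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title[Short proofs for Fr\'echet medians]{Short proofs of the robustness and generic uniqueness of Fr\'echet medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given for the theorems of L.~Yang on Fr\'echet medians.
The estimate of their position, when a ball carries more than half of the
mass, is deduced from one differential inequality along a geodesic, and the
additional hypothesis that it required in positive curvature is removed.
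The uniqueness of the sample median for almost all data points is obtained,
in any complete Riemannian manifold, by differentiating the minimal sum of
distances.
\end{abstract}

\maketitle

\section{Introduction}

Minimizing a sum of distances is a problem as old as the work of Fermat and
Torricelli on three points of the plane. Since Fr\'echet \cite{Frechet} it
has been posed for probability measures in metric spaces, and its solutions
are called Fr\'echet medians. Statisticians value them because a minority of
outliers cannot carry them far away. In a curved space the function to be
minimized is in general neither smooth nor convex, so it is not obvious
where the medians lie, or whether there is only one.

Both questions were answered by L.~Yang \cite{Yang}. After proving that
medians are consistent, Yang bounds their distance to the center of a ball
carrying more than half of the mass \cite[Theorem 3.14]{Yang}. The proof
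requires the exact minimum of a difference of two distance functions over a
disc in each model plane, followed by a long analysis of trigonometric
inequalities. In positive curvature it also requires the medians to be known
beforehand to lie in a certain ball. Later estimates of this type use the
angles under which the data are seen from the median. See Minsker
\cite[Lemma 2.1]{Minsker} for Hilbert spaces, Lin, Lazar, Sarpabayeva and
Dunson \cite[Lemma 2.1]{Lin} for manifolds with a Lipschitz logarithm, and
Kim, Park and Bhattacharya \cite[Lemma 3.1]{KPB} for CAT$(\kappa)$ spaces.
They do not contain Yang's theorem. For instance, when $\kappa>0$ the last
one loses a factor $\pi/2$ and assumes that the data are within
$\pi/(2\sqrt\kappa)$ of the median.

The final result of \cite{Yang}, Theorem 4.15, is that almost every
configuration of $N\geq3$ points in a compact manifold of dimension at least
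two has only one median. It was extended to complete manifolds and to
$p$-means by Arnaudon and Miclo \cite[Theorem 2.1]{AM}, whose proof is the
only other one we know. Both proofs apply Sard's theorem to a manifold of
critical configurations, split the critical points into smooth local
branches and compare the branches in pairs. Medians located at data points
need separate arguments.

This paper proves the main theorem of each of the three parts of
\cite{Yang}, using no result of that article. Section 2 records the usual
short argument for consistency. In Section 3 the position estimate
(Theorem \ref{position}) is obtained by integrating one differential
inequality twice along the geodesic from the center of the ball to a median.
The first integration is our main addition: it shows that the prior
localization assumed in \cite{Yang} always holds. The second is a form of
Minsker's angle argument. In Section 4 we prove generic uniqueness
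(Theorem \ref{unique}) by applying Rademacher's theorem to the minimal sum of
distances, so that no branches, cut loci or special cases have to be
discussed. This use of differentiability is borrowed from optimal transport,
where it serves for the squared distance; see McCann \cite{McCann} and, for
barycenters, Kim and Pass \cite{KP}.

\section{Consistency of medians in proper metric spaces}

Let $(M,d)$ be a metric space whose closed bounded subsets are compact, and
let $P_1(M)$ be the set of its Borel probability measures with finite first
moment. For $\mu\in P_1(M)$ put
\[f_\mu(x)=\int_M d(x,p)\,\mu(dp).\]
This function is $1$-Lipschitz and satisfies
$f_\mu(x)\geq d(x,x_0)-f_\mu(x_0)$ for any $x_0\in M$, so it attains a
minimum on every nonempty closed set. The points where it attains its minimum
over $M$ are the \emph{Fr\'echet medians} of $\mu$. They form a set denoted
by $Q_\mu$.

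The following is \cite[Theorem 2.3]{Yang}. We include it for completeness;
the argument is the standard one for minimizers.

\begin{theorem}
Let $\mu_n,\mu\in P_1(M)$ be such that $f_{\mu_n}\to f_\mu$ uniformly, and let
$\varepsilon>0$. Then $Q_{\mu_n}\subset\{x:d(x,Q_\mu)<\varepsilon\}$ for all
large $n$.
\end{theorem}

\begin{proof}
We may suppose that the closed set $A=\{x:d(x,Q_\mu)\geq\varepsilon\}$ is not
empty. Then $\eta=\min_Af_\mu-\min_Mf_\mu>0$. As soon as
$\sup|f_{\mu_n}-f_\mu|<\eta/2$, we have $f_{\mu_n}(x)>f_{\mu_n}(m)$ for all
$x\in A$ and $m\in Q_\mu$. Hence $Q_{\mu_n}$ does not meet $A$.
\end{proof}

\section{Robustness of medians in Riemannian manifolds}

From here on $M$ is a complete connected Riemannian manifold of dimension
$l\geq2$, and geodesics have unit speed. Open and closed balls are written
$B(a,\rho)$ and $\bar B(a,\rho)$. In this section we fix $a\in M$, $\rho>0$
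and $\mu\in P_1(M)$ with $\alpha:=\mu(\bar B(a,\rho))>1/2$, and we set
\[
\beta=\frac{1-\alpha}{\alpha}\in[0,1),\qquad
R=\frac{2\alpha\rho}{2\alpha-1}.
\]
Thus $2\rho=(1-\beta)R$ and $\sqrt{1-\beta^2}=\sqrt{2\alpha-1}/\alpha$.

The measure enters only through the next observation, which is also the
starting point of \cite[Section 3]{Yang}.

\begin{proposition}\label{basic}
Let $x\in Q_\mu$. For every $z\in M$ there is $p\in\bar B(a,\rho)$ such that
\[d(x,p)-d(z,p)\leq\beta\,d(x,z).\]
In particular $d(a,x)\leq R$.
\end{proposition}

\begin{proof}
If there were no such $p$, integrating over the ball and over its complement
would give $f_\mu(x)-f_\mu(z)>\alpha\beta\,d(x,z)-(1-\alpha)\,d(x,z)=0$,
which is impossible. The choice $z=a$ yields
$d(a,x)-2\rho\leq\beta\,d(a,x)$, that is, $d(a,x)\leq R$.
\end{proof}

Let $\Delta$ be an upper bound for the sectional curvatures on $\bar B(a,R)$,
and let $\inj(a)$ be the injectivity radius at $a$. The following condition
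is in force until the end of the section.

\begin{Assumption}\label{assump}
$R<\inj(a)$ and, if $\Delta>0$, also $R<\pi/\sqrt\Delta$.
\end{Assumption}

The hypothesis of \cite{Yang} is $R<r_*$, where $r_*$ is the minimum of the
injectivity radius of the whole ball $\bar B(a,R)$ and of $\pi/\sqrt\Delta$
(read as $+\infty$ if $\Delta\leq0$). It implies Assumption \ref{assump}.

For $\kappa=1,0,-1$ let $S(t)=\sin t,\ t,\ \sinh t$ respectively, and let
$V(t)=\int_0^tS$, so that $S'=1-\kappa V$. We use the Hessian comparison
theorem \cite[Theorem 11.7]{Lee} in the following form. Suppose that
\begin{equation}\label{H}
L\leq\inj(a),\qquad L\leq\pi\ \text{ if }\kappa=1,\qquad
\sec\leq\kappa\ \text{ on }B(a,L).
\end{equation}
Then the function $\phi=V(d(a,\cdot))$ is smooth on $B(a,L)$, and there it
satisfies $\Hess\phi\geq(1-\kappa\phi)\langle\cdot,\cdot\rangle$.

Our differential inequality is the comparison form of the law of cosines. We
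prove it in order to check that nothing beyond \eqref{H} is needed.

\begin{lemma}\label{cosine}
Assume \eqref{H} and $\rho<L$. Let $\gamma:[0,r]\to M$ be a minimizing
geodesic with $\gamma(0)=a$, let $p\in\bar B(a,\rho)$, and put
$D(t)=d(\gamma(t),p)$. If $r+\rho+D(r)<2L$, then $D<L$ on $[0,r]$, and for
almost every $t$,
\begin{equation}\label{ode}
S(t)\,S(D)\,D'\ \geq\
\begin{cases}
\cos\rho-\cos t\cos D,&\text{if }\kappa=1;\\
\frac12(t^2+D^2-\rho^2),&\text{if }\kappa=0;\\
\cosh t\cosh D-\cosh\rho,&\text{if }\kappa=-1.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Since $D$ is $1$-Lipschitz, $t+\rho+D(t)<2L$ for all $t\in[0,r]$. Together
with $D(t)\leq t+\rho$ this gives $D(t)<L$. Almost every $t\in(0,r)$ is a
point where $D$ is positive and differentiable. Fix such a $t$ and a
minimizing geodesic $c:[0,D]\to M$ from $\gamma(t)$ to $p$. It stays in
$B(a,L)$, because
\[2d(a,c(s))\leq(t+s)+(\rho+D-s)<2L.\]
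By the first variation formula,
$D(t+h)\leq D(t)-h\langle\dot\gamma(t),\dot c(0)\rangle+o(h)$ for $h$ of
either sign. Hence $D'(t)=-\langle\dot\gamma(t),\dot c(0)\rangle$.

The function $y=\phi\circ c$ therefore satisfies $y(0)=V(t)$,
$y'(0)=-S(t)D'$ and $y''+\kappa y\geq1$. As $S\geq0$ on $[0,L]$, variation of
constants gives
\begin{align*}
V(\rho)\geq y(D)
&=y(0)S'(D)+y'(0)S(D)+\int_0^DS(D-s)\,(y''+\kappa y)(s)\,ds\\
&\geq V(t)S'(D)-S(t)S(D)D'+V(D).
\end{align*}
Substituting $V(t)=1-\cos t,\ t^2/2,\ \cosh t-1$ gives \eqref{ode}.
\end{proof}

We also need the elementary inequality
\begin{equation}\label{sine}
\sin(\lambda s)\leq\sin(\lambda\pi/2)\sin s\qquad
(0\leq\lambda\leq1,\ 0\leq s\leq\pi/2).
\end{equation}
Indeed $s\cot s$ decreases on $(0,\pi)$, so for $\lambda>0$ the logarithmic
derivative $\lambda\cot(\lambda s)-\cot s$ of $\sin(\lambda s)/\sin s$ is
nonnegative.

The next proposition halves the radius of Proposition \ref{basic}, whatever
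the sign of $\Delta$. Comparing a point with its mirror image in a geodesic
sphere is an idea of Afsari \cite{Afsari}. Here the sphere is the one that
plays the role of an equator.

\begin{proposition}\label{half}
$Q_\mu\subset\bar B(a,R/2)$.
\end{proposition}

\begin{proof}
Let $x\in Q_\mu$ and $r=d(a,x)$, so that $r\leq R$. We have
$\Delta<(\pi/R)^2$. By compactness, every $L>R$ close enough to $R$ satisfies
$L\leq\inj(a)$ and $\sec\leq(\pi/L)^2$ on $B(a,L)$. It is enough to prove
$r\leq L/2$ for each such $L$. Rescale the metric so that $L=\pi$. Then
\eqref{H} holds with $\kappa=1$, and
\begin{equation}\label{rho}
2\rho<(1-\beta)\pi,\qquad\text{whence}\qquad\cos\rho>\sin(\beta\pi/2).
\end{equation}

Suppose that $r=\pi/2+s$ with $0<s<\pi/2$, and put $u=\pi/2-s$. Let $\gamma$
be a minimizing geodesic from $a$ to $x$. Proposition \ref{basic} with
$z=\gamma(u)$ provides $p\in\bar B(a,\rho)$ for which $D(t)=d(\gamma(t),p)$
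satisfies
\[D(r)-D(u)\leq2\beta s.\]
Since $D(u)\leq u+\rho$, we get $r+\rho+D(r)\leq\pi+2\rho+2\beta s<2\pi$.
So Lemma \ref{cosine} applies, and almost everywhere on $[u,r]$,
\[
\frac{d}{dt}\,\frac{\cos\rho\cos t-\cos D}{\sin t}
=\frac{D'\sin t\sin D+\cos t\cos D-\cos\rho}{\sin^2t}\geq0.
\]
The function being differentiated is Lipschitz on $[u,r]$, so its value at
$u$ is at most its value at $r$. As $\sin u=\sin r$ and
$\cos u=-\cos r=\sin s$, this reads
\begin{align*}
2\cos\rho\sin s&\leq\cos D(u)-\cos D(r)\\
&=2\sin\frac{D(r)+D(u)}2\,\sin\frac{D(r)-D(u)}2\leq2\sin(\beta s),
\end{align*}
where the last step uses $0\leq D<\pi$. By \eqref{sine} it follows that
$\cos\rho\leq\sin(\beta\pi/2)$, contrary to \eqref{rho}.
\end{proof}

We can now prove the position estimate.

\begin{theorem}\label{position}
Under Assumption \ref{assump} one has $Q_\mu\subset\bar B(a,r_0)$, where
\[
r_0=\begin{cases}
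\dfrac1{\sqrt\Delta}\arcsin\dfrac{\alpha\sin(\sqrt\Delta\,\rho)}{\sqrt{2\alpha-1}},
&\text{if }\Delta>0;\\[3mm]
\dfrac{\alpha\rho}{\sqrt{2\alpha-1}},&\text{if }\Delta=0;\\[3mm]
\dfrac1{\sqrt{-\Delta}}\arcsinh\dfrac{\alpha\sinh(\sqrt{-\Delta}\,\rho)}{\sqrt{2\alpha-1}},
&\text{if }\Delta<0.
\end{cases}
\]
Moreover $r_0$ is well defined and $\rho\leq r_0\leq R/2$.
\end{theorem}

\begin{proof}
Rescale so that $\Delta=\kappa\in\{1,0,-1\}$. Then $S$ is strictly increasing
on $[0,R/2]$, and $\rho=(1-\beta)R/2$. We have
\[S(\rho)\leq\sqrt{1-\beta^2}\,S(R/2).\]
For $\kappa\leq0$ this follows from the convexity of $S$ and
$1-\beta\leq\sqrt{1-\beta^2}$. For $\kappa=1$ it follows from \eqref{sine}
with $\lambda=1-\beta$, because $\sin(\beta\pi/2)\geq\beta$ gives
$\cos(\beta\pi/2)\leq\sqrt{1-\beta^2}$. Hence the equation
$\sqrt{1-\beta^2}\,S(r_0)=S(\rho)$ has exactly one solution in $[\rho,R/2]$,
and this is the number in the statement.

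Suppose that some $x\in Q_\mu$ has $r=d(a,x)>r_0$, and let $\gamma$ be a
minimizing geodesic from $a$ to $x$. Proposition \ref{basic} with
$z=\gamma(r_0)$ provides $p\in\bar B(a,\rho)$ for which $D(t)=d(\gamma(t),p)$
satisfies
\begin{equation}\label{slow}
D(r)-D(r_0)\leq\beta(r-r_0).
\end{equation}
By Proposition \ref{half}, $r+\rho+D(r)\leq2(r+\rho)<4r\leq2R$, so Lemma
\ref{cosine} applies with $L=R$. For $r_0<t<r$ we have $0<D<R$, and the right
side of \eqref{ode} is at least $S(D)\sqrt{S(t)^2-S(\rho)^2}$. For $\kappa=0$
this is the inequality of arithmetic and geometric means. For $\kappa=\pm1$
it is the Cauchy--Schwarz inequality in the forms
\begin{align*}
\cos t\cos D+\sqrt{\cos^2\rho-\cos^2t}\,\sin D&\leq\cos\rho,\\
\cosh\rho+\sqrt{\cosh^2t-\cosh^2\rho}\,\sinh D&\leq\cosh t\cosh D.
\end{align*}
Therefore, for almost every $t\in(r_0,r)$,
\[
D'(t)\geq\sqrt{1-\frac{S(\rho)^2}{S(t)^2}}
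>\sqrt{1-\frac{S(\rho)^2}{S(r_0)^2}}=\beta.
\]
Integrating over $(r_0,r)$ contradicts \eqref{slow}.
\end{proof}

\begin{remark}
Theorem \ref{position} contains every assertion of \cite[Theorem 3.14]{Yang},
since $R<r_*$ gives $\bar B(a,r_0)\subset B(a,r_*/2)$. For $\Delta>0$ the
estimate is proved there under the additional hypothesis
$Q_\mu\subset\bar B(a,r_*/2)$, for which two sufficient conditions are given;
by \cite[Remark 3.15]{Yang} both may fail. Proposition \ref{half} shows that
the hypothesis itself never does.
\end{remark}

\section{Generic uniqueness of sample medians in complete manifolds}

Recall that $M$ is complete, of dimension $l\geq2$; it need not be compact.
Fix $N\geq3$. The medians of $\mathbf x=(x_1,\dots,x_N)\in M^N$ are those of
the measure $\frac1N\sum_k\delta_{x_k}$, that is, the points $m$ which realize
\[F(\mathbf x)=\min_{m\in M}\sum_{k=1}^Nd(m,x_k).\]
The function $F$ is $1$-Lipschitz in each variable, hence Lipschitz on $M^N$.
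Null sets are taken with respect to the Riemannian volume.

\begin{proposition}\label{collinear}
If $F$ is differentiable at $\mathbf x$ and $\mathbf x$ has two distinct
medians, then $x_1,\dots,x_N$ lie on one geodesic $\mathbf R\to M$.
\end{proposition}

\begin{proof}
Fix $k$ and put $v=-\grad_{x_k}F(\mathbf x)$, so that $|v|\leq1$. Let
$m\neq x_k$ be a median and $c$ a minimizing geodesic from $x_k$ to $m$. For
small $t>0$, using $m$ as a competitor gives
\[F(x_1,\dots,x_{k-1},c(t),x_{k+1},\dots,x_N)\leq F(\mathbf x)-t.\]
Thus $\langle v,\dot c(0)\rangle\geq1$, which forces $\dot c(0)=v$.
Consequently every median $m$ satisfies $m=\exp_{x_k}(d(x_k,m)v)$, the case
$m=x_k$ being trivial. For two medians $m\neq m'$ we deduce
$d(m,m')\leq|d(x_k,m)-d(x_k,m')|$, and so by the triangle inequality
\begin{equation}\label{aligned}
|d(x_k,m)-d(x_k,m')|=d(m,m')\qquad(k=1,\dots,N).
\end{equation}

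Choose one minimizing segment between $m$ and $m'$ and extend it to a
geodesic $\sigma:\mathbf R\to M$. By \eqref{aligned}, a minimizing geodesic
from $x_k$ to the nearer of $m,m'$, followed by this segment, is a shortest
path. A shortest path has no corner, so $x_k\in\sigma(\mathbf R)$ for every
$k$.
\end{proof}

Generic uniqueness follows at once.

\begin{theorem}\label{unique}
Almost every $\mathbf x\in M^N$ has exactly one Fr\'echet median.
\end{theorem}

\begin{proof}
Rademacher's theorem says that a locally Lipschitz function on an open subset
of a Euclidean space is differentiable almost everywhere
\cite[Section 3.1]{EG}. Applied in charts, it shows that $F$ is
differentiable outside a null set. By Proposition \ref{collinear} it remains
to see that the triples $(x_1,x_2,x_3)$ lying on one geodesic form a null
subset of $M^3$. They form the image of the smooth map
\[
UM\times\mathbf R^2\longrightarrow M^3,\qquad
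((x,w),s,t)\longmapsto(x,\exp_x(sw),\exp_x(tw)),
\]
where $UM$ is the unit tangent bundle. The source has dimension $2l+1<3l$,
so the image is null.
\end{proof}

\begin{remark}
It follows that a random sample whose joint law has a density on $M^N$ has
almost surely a unique median. When $N$ is odd the dimension count can be
omitted, and $l=1$ may be allowed: the numbers $d(x_k,m)-d(x_k,m')$ add up to
zero, and by \eqref{aligned} each is $\pm d(m,m')$, which is impossible for
$m\neq m'$.
\end{remark}

\begin{remark}
That equal gradients force the data onto a geodesic is already used in
\cite[Lemma 4.14]{Yang} and in \cite{AM}, for smooth branches of critical
values. Most of the work in those papers goes into constructing the branches
and handling the places where they break down. Differentiating $F$ itself
makes this unnecessary.
\end{remark}

\end{document}
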